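\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\K{\mathbb{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\DD{\mathcal{D}}
\newcommand\SSS{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Lambert series in rational bases]{Hankel determinants and irrational Lambert series in every rational base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Borwein's irrationality theorem to all rational bases, up to an explicitly bounded number of exceptions. If $t=a/b$ and $|t|>1$, then $\sum_{k\ge1}1/(t^k+r)$ is irrational for all nonzero rational $r$ outside fewer than $2\log|a|/\log|t|$ classes modulo powers of $t$. For $t=3/2$ at most one class is exceptional. It follows that Chowla's conjecture on $\sum_{k\geq 1}1/(t^k-1)$ holds at one of the two points $3/2$ and $9/4$ at least. We do not decide it at $3/2$ itself.
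\end{abstract}

\maketitle

\section{Introduction}

We fix a rational number $t=a/b$ in lowest terms, with $|a|>b\ge 1$, and put
\[
\gamma=\frac{\log|a|}{\log|t|}.
\]
Thus $\gamma=1$ exactly when $t$ is an integer, and $\gamma$ does not change when $t$ is replaced by $\pm t^m$ with $m\geq 1$. We write
\[
(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j),\qquad y_+=\max(y,0),
\]
and $\Phi_d$ is the $d$th cyclotomic polynomial, of degree $\varphi(d)$. The \emph{$q$-logarithm in base $t$} is the Lambert series
\[
L(x)=\sum_{k=1}^{\infty}\frac{x}{t^k-x}\qquad (x\ne t,t^2,\dots).
\]
In particular $\sum_{k\ge 1}1/(t^k+r)=-L(-r)/r$. Since $L(x/t)=L(x)-x/(t-x)$, the values of $L$ on one class of $\Q^{\times}/t^{\Z}$ differ by rational numbers. Given a number field $\K\subset\C$, we call a class \emph{$\K$-exceptional} if these values lie in $\K$, and simply \emph{exceptional} if they lie in $\Q$.

Chowla~\cite{Chowla} conjectured that $L(1)=\sum_{k\geq1} 1/(t^k-1)$ is irrational for every rational $t$ with $|t|>1$. Erd\H{o}s~\cite{Erdos} proved this for positive integers $t$; see \cite{Vandehey} for negative ones. Borwein~\cite{B91,B92} showed that an integer base has no exceptional class at all. Bundschuh and V\"a\"an\"anen~\cite{BV} extended Borwein's theorem to $\gamma<3/(2+3/\pi^2)=1.30\ldots$, and Erd\H{o}s's theorem to $\gamma<(1/2+1/\pi^2)^{-1}=1.66\ldots$. For later work with Pad\'e approximations and determinants, see \cite{VA,Z04,Z16}. As far as we know, no published irrationality result for a value of $L$ reaches a rational base with $1<|t|<2$. Among these bases $\pm3/2$ have the smallest $\gamma$, namely $2.7095\ldots$.

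The following inequality limits the number of exceptional classes in any base.

\begin{theorem}\label{main}
Let $\K\subset\C$ be a number field of degree $\delta$, and suppose that $n\ge1$ distinct classes of $\Q^\times/t^{\Z}$ are $\K$-exceptional. For a rational number $h$ with $n/2\le h\le n$, put $u=2h-n$ and
\begin{gather*}
A=\frac{2h^3}{3n}-\frac{u^3}{6n},\qquad
B=h^2-\frac{2h^3}{3n}+\frac{(n+1)u^3}{6n(n+2)},\\
C=\frac{n^2}{6}+\frac1{\pi^2}\Bigl(n+u^3-\frac{h^3}{(n+1)^2}\Bigr).
\end{gather*}
Then
\begin{equation}\label{eq:main}
\frac{h^3}{3}+A\le \delta\gamma\,(A-B+C).
\end{equation}
\end{theorem}

For $h=n/2$ we have $A=n^2/12$, $B=n^2/6$ and $C<n^2/6+n/6$. Then \eqref{eq:main} gives $n^3/24+n^2/12<\delta\gamma(n^2/12+n/6)$, that is, $n<2\delta\gamma$.

\begin{cor}\label{cor:all}
For every rational base $t$ and every number field $\K$ of degree $\delta$, fewer than $2\delta\gamma$ classes are $\K$-exceptional.
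\end{cor}

For small $n$ a larger $h$ is better. In the next table the two middle columns are rounded, and $\gamma_n$ is a strict lower bound for their quotient.
\[
\begin{array}{c|c|c|c|c}
n&h&h^3/3+A&A-B+C&\gamma_n\\ \hline
1&1&0.83333&0.39953&2.08\\
2&5/3&2.88889&1.02032&2.83\\
3&9/4&6.14063&1.73629&3.53\\
4&14/5&10.80533&2.56244&4.21\\
5&10/3&17.12963&3.51695&4.87
\end{array}
\]
For instance, $n=2$ and $h=5/3$ give $A=109/81$, $B=112/81$ and $C=2/3+937/(243\pi^2)$, so the quotient is $702/(153+937/\pi^2)=2.8313\ldots$. The bases $3/2$, $5/3$, $7/4$ and $4/3$ have $\gamma=2.709\ldots$, $3.150\ldots$, $3.477\ldots$ and $4.818\ldots$. We obtain the following result.

\begin{cor}\label{cor:small}
If $1\le n\le 5$ and $\gamma\le\gamma_n$, then fewer than $n$ classes are exceptional. In particular, there is at most one exceptional class for $t=\pm3/2$, there are at most two for $t=\pm5/3$ and $t=\pm7/4$, and there are at most four for $t=\pm4/3$.
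\end{cor}

The classes of $1$ and $-1$ are distinct, which gives a concrete case.

\begin{cor}\label{cor:32}
At least one of the numbers
\[
\sum_{k=1}^\infty\frac{2^k}{3^k-2^k},\qquad \sum_{k=1}^\infty\frac{2^k}{3^k+2^k}
\]
is irrational.
\end{cor}

These results fall short of Chowla's conjecture. They bound the number of exceptional classes, but they do not exclude that the class of $1$ is among them.

Counting exceptional classes for solutions of $q$-difference equations is an old idea; see \cite{Bund,BW} for results of this type obtained by interpolation and by the Gel'fond--Schneider method. Our contribution is the explicit bounds, in particular the bound for $t=3/2$. Hankel determinants were applied to the arithmetic of $q$-series by B\'ezivin~\cite{Bez}; see also \cite{KRVZ,Z16}. Their use with a positive measure, which settles nonvanishing, appears in Zudilin's paper~\cite{Z17}. From Fauzan's preprint on $\zeta(5)$~\cite{Fauzan} we take the idea of putting many poles in the weight, so that the determinant is a polynomial of large degree in the unknown numbers, whose denominator is then bounded one prime at a time. A related use of Hankel determinants is made in~\cite{FLSZ}. No theorem of these papers is needed below.

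Section~2 contains the proof of Theorem~\ref{main}. In Section~3 we apply it to Chowla's series at the powers of $t$, and to its subseries along arithmetic progressions.

\section{Proof of Theorem \ref{main}}

Choose representatives $\xi_1,\dots,\xi_n$ of the given classes with $|\xi_i|\le1$. Let $K$ be a large integer such that $M=hK$ is an integer, and put $P=nK$. Thus $P/2\le M\le P$. The constant $c$ and all implied constants are independent of $K$.

We first work with indeterminates $q$, $x=(x_1,\dots,x_n)$ and $X=(X_1,\dots,X_n)$. Let $R=\Z[q^{\pm1},x_1^{\pm1},\dots,x_n^{\pm1}]$, a unique factorization domain, and let $F$ be its field of fractions. The $P$ monomials
\[
z=x_iq^j\qquad(1\le i\le n,\ 1\le j\le K)
\]
are called \emph{nodes}. Put
\[
D(T)=\prod_z(1-zT)=\prod_{i=1}^n(x_iqT;q)_K .
\]
The $F$-vector space of all fractions $f=p/D$ with $p\in TF[T]$ has a basis consisting of the powers $T^m$ $(m\ge1)$ and the fractions $zT/(1-zT)$. We define an $F$-linear map $\SSS$ from this space to $F[X]$ by
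\begin{equation}\label{eq:S}
\SSS(T^m)=\frac{q^m}{1-q^m},\qquad
\SSS\Bigl(\frac{x_iq^jT}{1-x_iq^jT}\Bigr)=X_i-\sum_{k=1}^j\frac{x_iq^k}{1-x_iq^k}.
\end{equation}
Under the specialization $q=1/t$, $x_i=\xi_i$, $X_i=L(\xi_i)$, it becomes the sum $\sum_{k\ge1}f(q^k)$. The determinant that we study is
\[
H=H(q,x,X)=\det\bigl(\Lambda(T^{r+s})\bigr)_{0\le r,s<M},
\qquad\text{where}\quad \Lambda(g)=\SSS\Bigl(\frac{T^2g(T)}{D(T)}\Bigr).
\]

For $g\in R[T]$ we have the partial fraction expansion
\begin{equation}\label{eq:pf}
\frac{T^2g(T)}{D(T)}=Q_g(T)+\sum_z w_z\,g(1/z)\,\frac{zT}{1-zT},
\qquad w_z=\frac{1}{z^{2}}\prod_{z'\ne z}\frac1{1-z'/z}.
\end{equation}
Here $Q_g$ is the Euclidean quotient of $T^2g$ by $D$ with its constant term removed. It lies in $R[T]$, because the leading coefficient of $D$ is a unit of $R$. Hence the only primes of $R$ that can occur in the denominator of $H$ are the cyclotomic polynomials $\Phi_d(q)$, the binomials $1-x_iq^k$ with $1\le k\le K$, and the binomials
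\[
\varpi_{i,i',e}=x_iq^{e_+}-x_{i'}q^{(-e)_+}\qquad(i<i',\ |e|<K).
\]
We shall bound their multiplicities by changing the basis that indexes the rows.

\begin{lemma}\label{lem:rows}
Let $\varpi$ be a prime of $R$ at which every $\Lambda(T^m)$ has at most a simple pole. Let $G\in R[T]$ have degree $\ell$ and unit leading coefficient, and let $\ell'\ge0$ be an integer. Suppose that $\Lambda(Gg)$ has no pole at $\varpi$ whenever $g\in R[T]$ and $\deg(Gg)\le 2M-2-\ell'$. Then $H$ has a pole of order at most $\min(M,\ell+\ell')$ at $\varpi$.
\end{lemma}

\begin{proof}
The bound $M$ is clear, so assume that $\ell+\ell'<M$. For $\ell\le r<M-\ell'$, replace the row $(\Lambda(T^r\cdot T^s))_s$ by $(\Lambda(GT^{r-\ell}\cdot T^s))_s$. This is a triangular change of rows, which multiplies $H$ by a unit. The new rows have no pole at $\varpi$, and each of the other $\ell+\ell'$ rows has at most a simple pole.
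\end{proof}

Since many nodes coincide modulo $\Phi_d$, the coefficients $w_z$ may have poles of high order there. The key point is that these poles cancel in $\Lambda$, except for a simple one. Let $\OO$ be the localization of $R$ at the prime $\Phi_d$. The degree of a rational function of $T$ means the degree of its numerator minus that of its denominator.

\begin{lemma}\label{lem:cyc}
Let $1\le J\le K$ and $f=p/\prod_{i=1}^n(x_iqT;q)_J$ with $p\in T\OO[T]$. Then $\SSS(f)\in\Phi_d^{-1}\OO[X]$. If $J\le d$ and $\deg f<d$, then $\SSS(f)\in\OO[X]$.
\end{lemma}

\begin{proof}
The polynomials $D_i=(x_iqT;q)_J$ have unit leading coefficients. Their pairwise resultants are products of factors $x_iq^j-x_{i'}q^{j'}$ with $i\ne i'$, so they are units of $\OO$ as well. We can therefore expand $f$ in partial fractions over $\OO$. Subtracting from each term its value at $T=0$, we get
\[
f=Q+\sum_{i=1}^n \frac{p_i}{D_i},\qquad Q,\,p_i\in T\OO[T],\quad \deg p_i\le J,
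\]
where $Q=0$ or $\deg Q\le\deg f$. Now put
\[
e_{i,0}=\frac{x_iqT}{1-x_iqT},\qquad e_{i,r}=\frac{T^r}{(x_iqT;q)_{r+1}}\quad(1\le r<J).
\]
The polynomial $D_ie_{i,0}$ vanishes at $0$, and has degree $J$ and unit leading coefficient. For $r\ge1$ the polynomial $D_ie_{i,r}$ has degree $J-1$ and lowest term $T^r$. Hence these $J$ polynomials form an $\OO$-basis of $\OO T+\dots+\OO T^J$. So $f$ is an $\OO$-linear combination of the $e_{i,r}$ and of the powers $T^m$ with $1\le m\le\deg f$.

By \eqref{eq:S}, the telescoping rule
\[
\SSS\bigl(v(T)-v(qT)\bigr)=v(q)
\]
holds for $v=T^m$, and for $v=x_iq^jT/(1-x_iq^jT)$ with $1\le j<K$. By linearity it holds for $v=T^r/(x_iqT;q)_r$ with $1\le r<K$. For this function $v(T)-v(qT)=(1-q^r)e_{i,r}$, and so
\begin{equation}\label{eq:tele}
\SSS(e_{i,r})=\frac{q^r}{(1-q^r)(x_iq^2;q)_r}\qquad(1\le r<J).
\end{equation}
The factors $1-x_iq^k$ are units of $\OO$. Thus $\SSS(e_{i,0})\in\OO[X]$, while $\SSS(e_{i,r})$ and $\SSS(T^m)$ have a pole at $\Phi_d$ only if $d\mid r$ or $d\mid m$ respectively, and this pole is simple. Both assertions follow.
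\end{proof}

Put
\[
\kappa_d=\min\bigl(M,\ n(K-d)_++(2M-P-d+1)_+\bigr)
\]
and
\[
\DD=\prod_{i=1}^n\prod_{k=1}^K(1-x_iq^k)^{K-k+1}
\prod_{i<i'}\prod_{|e|<K}\varpi_{i,i',e}^{\,K-|e|}
\prod_{d\ge1}\Phi_d(q)^{\kappa_d}.
\]
This is a product of $O(K^2)$ polynomials in $q$, each with nonzero constant term.

\begin{proposition}\label{prop:den}
We have $\DD H\in R[X]$. This polynomial has degree at most $M$ in $X$, and the exponents of the $x_i$ in it are $O(K^2)$. Moreover,
\[
\deg_q\DD\le CK^3+O(K^2\log K).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:rows} to the three kinds of primes.

Let $\varpi=1-x_iq^k$. In \eqref{eq:pf} the $w_z$ have no pole at $\varpi$. By \eqref{eq:S}, a pole arises only from the nodes $x_iq^j$ with $j\ge k$, and it is simple. We take $G=\prod_{j=k}^K(1-x_iq^jT)$, which removes the terms of these nodes, and $\ell'=0$.

Let $\varpi=\varpi_{i,i',e}$. The values \eqref{eq:S} have no pole at $\varpi$. The distinct nodes that are congruent modulo $\varpi$ form $K-|e|$ disjoint pairs $(z,z')=(x_iq^{j+e},x_{i'}q^j)$. The coefficients $w_z$ and $w_{z'}$ of such a pair have a simple pole, and the other coefficients have none. We take $G=\prod(1-zT)$, with one factor for each pair, and $\ell'=0$. Then $G(1/z)=0$ and $\varpi$ divides $G(1/z')$, so $\Lambda(Gg)$ has no pole.

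Let $\varpi=\Phi_d$. By Lemma~\ref{lem:cyc} the poles of the $\Lambda(T^m)$ are at most simple. We take
\[
G=\prod_{i=1}^n\prod_{d<j\le K}(1-x_iq^jT),\qquad \ell'=(2M-P-d+1)_+ .
\]
If $\deg(Gg)\le2M-2-\ell'$, then $T^2Gg/D$ has degree at most $2M-P-\ell'<d$, and it has the form required in Lemma~\ref{lem:cyc} with $J=\min(d,K)$. So $\Lambda(Gg)$ has no pole, and the pole of $H$ has order at most $\kappa_d$.

This proves that $\DD H\in R[X]$. The entries of the matrix are of degree at most one in $X$. By \eqref{eq:S} and \eqref{eq:pf}, their poles at $x_i=0$ and $x_i=\infty$ have order $O(K)$. As $\DD$ has degree $O(K^2)$ in $x_i$, the claims on the exponents follow.

The first two products in $\DD$ have total degree
\[
n\,\frac{K^3}{6}+\binom n2\frac{K^3}{3}+O(K^2)=\frac{n^2}{6}K^3+O(K^2)
\]
in $q$. For the third, put $f_d=n(K-d)_++(uK-d+1)_+$. Then $f_d\ge 2M-(n+1)d$, whence
\[
\kappa_d=f_d-(f_d-M)_+\le f_d-(n+1)\Bigl(\frac{M}{n+1}-d\Bigr)_+ .
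\]
Integrating the classical estimate $\sum_{d\le y}\varphi(d)=3y^2/\pi^2+O(y\log y)$ gives
\[
\sum_{d\ge1}\varphi(d)(Y-d)_+=\frac{Y^3}{\pi^2}+O(K^2\log K)\qquad\text{for }0\le Y=O(K).
\]
Therefore
\[
\sum_{d\geq 1}\varphi(d)\kappa_d\le\frac{K^3}{\pi^2}\Bigl(n+u^3-\frac{h^3}{(n+1)^2}\Bigr)+O(K^2\log K),
\]
as required.
\end{proof}

We next bound the size of $H$. Let $\ord_q$ and $\ord_{1/q}$ denote the orders at $q=0$ and $q=\infty$ of a rational function of $q$ over the field $\Q(x,X)$.

\begin{proposition}\label{prop:size}
For fixed $Y\in\C^n$ we have
\begin{gather}
\ord_q H\ge -AK^3-O(K^2),\label{eq:zero}\\
\ord_{1/q}H\ge BK^3-O(K^2),\label{eq:inf}\\
|H(1/t,\xi,Y)|\le |t|^{AK^3+O(K^2)}.\label{eq:gen}
\end{gather}
For $Y=(L(\xi_1),\dots,L(\xi_n))$ we have
\begin{equation}\label{eq:true}
0<H(1/t,\xi,Y)\le|t|^{-h^3K^3/3+O(K^2)}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that, in a complete valued field, $\Lambda(g)=\sum_\alpha\omega_\alpha g(\tau_\alpha)$ for all polynomials $g$, the series being absolutely convergent. We call $\tau_\alpha$ an \emph{atom} and $\omega_\alpha$ its \emph{weight}. The Cauchy--Binet formula gives Heine's expansion
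\begin{equation}\label{eq:heine}
H=\sum_{|I|=M}\ \prod_{\alpha\in I}\omega_\alpha\prod_{\{\alpha,\beta\}\subset I}(\tau_\alpha-\tau_\beta)^2,
\end{equation}
where $I$ runs over the sets of $M$ atoms. We use it for two representations of $\Lambda$.

The first representation is
\begin{equation}\label{eq:rep0}
\Lambda(g)=\sum_{k\ge1}\frac{q^{2k}}{D(q^k)}\,g(q^k)+\sum_{z=x_iq^j}w_z\,(X_i-\lambda_i)\,g(1/z),
\end{equation}
with $\lambda_i=\sum_{k\ge1}x_iq^k/(1-x_iq^k)$. It follows from \eqref{eq:S} and \eqref{eq:pf}. It is valid in the field $\Q(x,X)((q))$ with a $q$-adic absolute value. It is also valid in $\C$ for $q=1/t$, $x=\xi$ and $X=Y$, and then $\lambda_i=L(\xi_i)$. We treat the two cases together.

Give the atom $q^k$ the level $y=-k$, and the atom $1/z$ with $z=x_iq^j$ the level $y=j$. Then $|\tau|\le c|q|^{-y}$ for an atom of level $y$. The weight of $q^k$ is at most $c|q|^{2k}$ in absolute value. For distinct nodes $z=x_iq^j$ and $z'=x_{i'}q^{j'}$ we have
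\[
|1-z'/z|\ge c^{-1}\max(1,|q|^{j'-j}).
\]
In the complex case this holds because the classes of the $\xi_i$ are distinct and $1$ is not an accumulation point of $\xi_{i'}\xi_i^{-1}t^{\Z}$. Hence the weight of an atom of level $j\geq 1$ is at most $e^{O(K)}|q|^{nj^2/2}$.

Let $y_1\le\dots\le y_M$ be the levels of the atoms in $I$. The term of $I$ in \eqref{eq:heine} is then at most
\begin{equation}\label{eq:term}
e^{O(K^2)}\,|q|^{E(I)}\prod_{q^k\in I}|q|^{2k},\qquad
E(I)=\sum_{s=1}^M\Bigl(\frac n2\,(y_s)_+^2-2(s-1)y_s\Bigr).
\end{equation}
The sum over all $I$ of the products $\prod|q|^{2k}$ is $O(2^P)$. So it is enough to bound $E(I)$ from below.

All levels are at most $K$, and each level carries at most $n$ atoms. Therefore $y_s\le K+1-(M-s)/n$. The right-hand side is positive, so $y=(y_s)_+$ satisfies the same bound. The $s$th term of $E(I)$ is at least
\[
\frac n2y^2-2sy=\frac n2\Bigl(\frac{2s}{n}-y\Bigr)^2-\frac{2s^2}{n}
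\ge\frac{(s+M-P-n)_+^2}{2n}-\frac{2s^2}{n}.
\]
Summing over $s$ and using $P/2\le M\le P$, we find
\[
E(I)\ge\frac{(2M-P)^3}{6n}-\frac{2M^3}{3n}-O(K^2)=-AK^3-O(K^2).
\]
This proves \eqref{eq:zero} and \eqref{eq:gen}.

If $Y_i=L(\xi_i)$ for all $i$, only the atoms $q^k$ remain in \eqref{eq:rep0}. They are real and distinct. Their weights are positive, because $|zq^k|<1$ for every node. Thus all terms of \eqref{eq:heine} are positive. Moreover $y_s\le-(M-s+1)$, so that
\[
E(I)\ge2\sum_{s=1}^M(s-1)(M-s+1)=\frac{M^3-M}{3}.
\]
This proves \eqref{eq:true}.

The second representation holds in $\Q(x,X)((p))$, where $p=1/q$. In this field
\[
\sum_{k\ge0}p^{km}=-\frac{q^m}{1-q^m},\qquad
\sum_{k\ge0}\frac{x_iq^jp^k}{1-x_iq^jp^k}=\sum_{k=1}^j\frac{x_iq^k}{1-x_iq^k}+\lambda_i^*,
\]
with $\lambda_i^*=\sum_{k\ge0}x_ip^k/(1-x_ip^k)$, a series of order $0$. So \eqref{eq:S} and \eqref{eq:pf} yield
\[
\Lambda(g)=-\sum_{k\ge0}\frac{p^{2k}}{D(p^k)}\,g(p^k)+\sum_{z=x_iq^j}w_z\,(X_i+\lambda_i^*)\,g(1/z).
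\]
This time the level of an atom is its order in $p$. The weight of an atom of level $y$ has order at least
\[
2y+n\sum_{y<j\le K}(j-y)\ge\frac n2(K-y)_+^2 .
\]
If the atoms in $I$ have levels $y_1\le\dots\le y_M$, the term of $I$ in \eqref{eq:heine} has order at least
\begin{equation}\label{eq:terminf}
\sum_{s=1}^M\Bigl(\frac n2(K-y_s)_+^2+2(M-s)y_s\Bigr).
\end{equation}
All levels are nonnegative, and each carries at most $n+1$ atoms. Hence $y_s\ge s/(n+1)-1$. Since $s\le nK$, the number $y=\min(y_s,K)$ satisfies the same bound. With $m=M-s$, the $s$th term of \eqref{eq:terminf} is at least
\begin{align*}
\frac n2(K-y)^2+2my&=2mK-\frac{2m^2}{n}+\frac n2\Bigl(y-K+\frac{2m}{n}\Bigr)^2\\
&\ge2mK-\frac{2m^2}{n}+\frac n2\Bigl(\frac{uK}{n}-\frac{(n+2)s}{n(n+1)}-1\Bigr)_+^2 .
\end{align*}
The last term vanishes for $s\ge uK(n+1)/(n+2)$, and this threshold is at most $M$ because $u\le h$. The sum over $s$ is therefore
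\[
\Bigl(h^2-\frac{2h^3}{3n}+\frac{(n+1)u^3}{6n(n+2)}\Bigr)K^3+O(K^2)=BK^3+O(K^2),
\]
and \eqref{eq:inf} follows.
\end{proof}

We can now prove \eqref{eq:main}. By Proposition~\ref{prop:den}, \eqref{eq:zero} and \eqref{eq:inf}, the exponents of $q$ in the Laurent polynomial $\DD H$ lie between two integers
\[
e_0=-AK^3+O(K^2),\qquad e_1=(C-B)K^3+O(K^2\log K).
\]
Specialize $q=b/a$, $x_i=\xi_i$ and $X_i=L(\xi_i)\in\K$. No factor of $\DD$ vanishes, since $|\xi_i|\le 1$ and the classes are distinct. Each factor is bounded independently of $K$. For the cyclotomic ones this follows from $\Phi_d(q)=\pm\prod_{m\mid d}(1-q^m)^{\mu(d/m)}$, which gives $|\Phi_d(q)|\le\prod_{m\ge1}(1-|q|^m)^{-1}$. Hence $0<|\DD|\le e^{O(K^2)}$.

By Proposition~\ref{prop:den}, a positive integer $N\le e^{O(K^2)}$ clears all denominators that come from the $\xi_i^{\pm1}$ and the $L(\xi_i)$. So
\[
\Omega=N\,a^{e_1-e_0}\,q^{-e_0}\,\DD H
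\]
is an algebraic integer of $\K$. By \eqref{eq:true} it is not zero, and
\[
\log|\Omega|\le\Bigl((A-B+C)\log|a|-\Bigl(\frac{h^3}{3}+A\Bigr)\log|t|\Bigr)K^3+O(K^2\log K).
\]
Each of the other $\delta-1$ embeddings $\sigma$ of $\K$ only replaces $L(\xi_i)$ by a fixed complex number. Hence \eqref{eq:gen} gives
\[
\log|\sigma(\Omega)|\le(A-B+C)K^3\log|a|+O(K^2\log K).
\]
The norm of $\Omega$ is a nonzero integer, so the sum of these $\delta$ logarithms is nonnegative. Dividing by $K^3\log|t|$ and letting $K\to\infty$, we obtain \eqref{eq:main}. \qed

\section{Application to Chowla's series and its subseries}

Write
\[
Z(t)=\sum_{k=1}^\infty\frac1{t^k-1}
\]
for the series in Chowla's conjecture. Since $\gamma$ is the same for all the bases $\pm t^m$, Corollaries~\ref{cor:all} and~\ref{cor:small} apply to all of them with the same bounds.

\begin{theorem}\label{thm:powers}
Suppose that $\gamma\le2.83$; this includes $t=\pm3/2$. Then for every $m\ge1$ at least one of $Z(t^m)$ and $Z(t^{2m})$ is irrational. Consequently, the set of $m$ for which $Z(t^m)$ is irrational has lower density at least $1/3$.
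\end{theorem}

\begin{proof}
In base $t^m$ we have
\[
L(1)=Z(t^m),\qquad L(1)+L(-1)=2Z(t^{2m}).
\]
If both values of $Z$ were rational, the classes of $1$ and $-1$ would both be exceptional. This contradicts Corollary~\ref{cor:small} with $n=2$.

Now let $m$ run over the numbers $4^jl$ with $j\geq0$ and $l$ odd. These numbers have density $2/3$, and the pairs $\{m,2m\}$ are disjoint. Hence the interval $[1,y]$ contains $y/3+o(y)$ such pairs, and each pair contains an exponent at which $Z$ is irrational.
\end{proof}

For an arbitrary base we can treat the subseries
\[
Z_{j,N}(t)=\sum_{\substack{k\ge1\\ k\equiv j\ (\mathrm{mod}\ N)}}\frac1{t^k-1}\qquad(1\le j\le N).
\]
The number of exceptions is bounded independently of the modulus.

\begin{theorem}\label{thm:prog}
For every rational $t$ with $|t|>1$ and every $N\ge1$, fewer than $2\gamma$ of the numbers $Z_{1,N}(t),\dots,Z_{N,N}(t)$ are rational. If $\gamma\le2.83$, at most one of them is rational.
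\end{theorem}

\begin{proof}
In base $t^N$ we have $Z_{j,N}(t)=L(t^{N-j})$. The numbers $1,t,\dots,t^{N-1}$ represent distinct classes modulo $t^{N\Z}$. It remains to apply Corollaries~\ref{cor:all} and~\ref{cor:small}.
\end{proof}

We also obtain a form of Borwein's theorem that does not mention classes.

\begin{cor}
Let $t$ be rational with $|t|>1$. Then $\sum_{k\ge1}1/(t^k+r)$ is irrational for all but finitely many of the integers $r$ for which it is defined. For $t=3/2$ it is irrational for every integer $r$ prime to $6$, with at most one exception.
\end{cor}

\begin{proof}
We may assume that $r\ne0$. If $b=1$, no class is exceptional, by Corollary~\ref{cor:small} with $n=1$. If $b>1$, each class contains only finitely many integers, and Corollary~\ref{cor:all} applies. For $t=3/2$, distinct integers prime to $6$ lie in distinct classes, and we use Corollary~\ref{cor:small} with $n=2$.
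\end{proof}

\begin{remark}
For an integer base, Corollary~\ref{cor:all} says that the values of $L$ at $n$ rational points in distinct classes generate a field of degree greater than $n/2$ over $\Q$, the degree being infinite if one of them is transcendental. It does not prove the transcendence of any one of them.
\end{remark}

\begin{remark}
To settle Chowla's conjecture at $t=3/2$ in this way, one would need the case $n=1$ of Corollary~\ref{cor:small}, at least for the class of $1$, with a constant larger than $2.7095\ldots$. We have not been able to reach this.
\end{remark}

\end{document}
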